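\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{mainthm}{Theorem 5.3}
\newtheorem*{tubethm}{Theorem 5.5}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathcal N}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Hull}{Hull}

\title{Uniform bounds for Dehn surgery on immersed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The effect of Dehn filling on a closed embedded essential surface $F$ is governed by universal constants. If a curve on $F$ is homotopic to a slope $\beta$ on the filled torus, then $F$ stays incompressible along every slope $\gamma$ with intersection number $\Delta(\gamma,\beta)>1$ \cite{CGLS}. If there is no such curve, at most three fillings compress $F$ \cite{W1}.

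For an immersed surface $F$, call a slope \emph{coannular} if a nonzero multiple of it is homotopic to a curve on $F$. Let $T$ be a union of boundary tori of a compact hyperbolic 3-manifold, and let $F$ be an essential surface whose boundary misses $T$. Wu \cite[Theorem 5.3]{W2} proved that $F$ remains $\pi_1$-injective if the filling slopes avoid a finite set and have distance at least some $K$ from all coannular slopes. Both the finite set and $K$ depend on the surface and on the manifold. Our aim is to determine how.

If $F$ is closed and has no coannular slopes, the number of bad slopes is finite \cite{Ba} and has no universal bound \cite{Ja}, but it is $O(g^2)$ in genus $g$ \cite{W3}. With coannular slopes, the criteria in \cite[Theorem 5.2]{W2} and \cite[Theorem 7.1]{Ag} involve the geometry of the particular surface. So does the wide filling condition of Groves and Manning \cite{GM}, which here amounts to a divisibility condition. Indeed $K$ cannot be bounded in terms of the genus: two copies of a Seifert surface, joined by a tube that winds $w$ times around $T$, compress whenever $\Delta(\gamma,\beta)$ divides $w$ \cite[Lemma 3.6]{W3}. We show that such winding is the only obstruction to a uniform theorem.

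Let $M=\HH^3/G$ be a complete orientable hyperbolic 3-manifold. Let $T=\bigcup T_i$ bound finitely many horospherical rank two cusps with disjoint embedded interiors. Write $t(\gamma_i)$ for the Euclidean length of a slope on $T_i$. As usual, the cusps are taken large enough that every slope has length at least $1$. A \emph{multiple slope} $\gamma=(\gamma_i)$ consists of one slope on each $T_i$, and $M(\gamma)$ is the filled manifold.

Let $F$ be a geometrically finite surface in $M$. A \emph{cusp} $c$ of $F$ on $T_i$ is a conjugacy class of maximal cyclic subgroups of $\pi_1F$ that are conjugate into $\pi_1T_i$. It has a slope $\beta_c$. There are at most $3|\chi(F)|$ cusps, and their slopes are the coannular slopes. The cusp is \emph{peripheral} if it comes from $\partial F$, and \emph{accidental} otherwise. Its \emph{width} is the number of times the corresponding cusp of the convex core of $\pi_1F$ wraps around $T_i$; see (\ref{width}). The \emph{wrapping number} $w_c$ is the width if $c$ is accidental, and $0$ if $c$ is peripheral. For a long tube, $w_c$ is the number of turns, up to an error independent of the tube. Here is the main result.

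\begin{mainthm}
There is an absolute constant $C$ with the following property. Let $F$ be a connected, orientable, geometrically finite surface in $M$ with $|\chi(F)|\le n$, where $n\ge2$, and put $K=n^{Cn}$. Then $F$ is $\pi_1$-injective in $M(\gamma)$ provided that
\begin{enumerate}
\item[(i)] $t(\gamma_i)\ge 4n+C$ for all $i$, and
\item[(ii)] for each cusp $c$ of $F$ on $T_i$, the number $\Delta(\gamma_i,\beta_c)$ is nonzero and has no positive multiple in $[w_c-K,\,w_c+K]$.
\end{enumerate}
\end{mainthm}

Condition (i) excludes $O(n^2)$ slopes on each torus, and these do not depend on $F$. Condition (ii) holds when $\Delta>w_c+K$, which is Wu's conclusion. It also holds for most smaller distances, since for fixed $n$ the divisor bound leaves only $w_c^{o(1)}$ exceptions as $w_c\to\infty$. If $F$ has no accidental cusps on $T$, then (ii) just says $\Delta>K$, and all constants depend on $\chi(F)$ alone.

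The size of $K$ is correct. Theorem 6.1 shows that for some $c_0>0$ the result is false with $K=n^{c_0n}$, both for closed surfaces and for surfaces without accidental cusps. Thus the best constant satisfies
\[
\log K\asymp n\log n .
\]
We do not determine the coefficient of $n\log n$.

Theorem 5.3 applies to the surfaces of negative Euler characteristic in Wu's theorem that are closed or have boundary on tori, and it also allows $\partial F$ to meet $T$. When $\partial F$ meets boundary components of higher genus we prove less, namely the bound $O(n^2)$ for Wu's finite set (Corollary 5.4).

A \emph{Freedman tubing} of $F$ is obtained by joining pairs of boundary curves with singular annuli in $T$. For embedded $F$ of genus $g$ with $b$ boundary curves, Li \cite{Li} showed that $6g+2b-3$ turns make the tubing essential; see also \cite{CL}. For immersed $F$, long enough tubes suffice \cite{W2,BC}. Wu conjectured that when $b=2$ the number of inessential tubings is bounded in terms of the genus \cite[Conjecture 6.3]{W2}. (Virtual fibers must be excluded, as he notes.) We prove this. Count the turns of a tube with sign, relative to a fixed tube with the same ends.

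\begin{tubethm}
Let $F$ be a geometrically finite surface, possibly disconnected or nonorientable, with $|\chi(F)|\le n$, where $n\ge2$. Fix disjoint pairs of boundary curves to be tubed. To each pair one can assign an interval of length at most $n^{Cn}$, so that a tubing is $\pi_1$-injective if no tube has its number of turns in the assigned interval. If there is only one pair, at most $n^{Cn}$ tubings fail to be $\pi_1$-injective.
\end{tubethm}

This bound is also sharp up to the value of $C$. So passing from embedded to immersed surfaces changes the growth from linear to factorial.

Both theorems rest on the fact that a peripheral cusp has width at most $n^{O(n)}$. A wide cusp produces many conjugates of $\pi_1F$ that have a Lipschitz surface near one point, and we count them. The difficulty is that the surfaces may have long thin parts, so they cannot be reconstructed from a ball of bounded radius. We instead move the surface, and enlarge a known subsurface each time one of its short boundary curves opens up. Section 2 gives area estimates which show that this can happen at only polynomially many places. Section 3 carries out the count. Section 4 gives two criteria for a curve to be nontrivial, and Section 5 deduces the theorems. Section 6 constructs the examples, using a monodromy that runs a counter through an alternating group.

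\medskip
\noindent\emph{Definitions and conventions.}
A surface in $M$ is a map of a compact surface whose components have negative Euler characteristic. Except in Corollary 5.4, its boundary curves are parabolic. It is \emph{geometrically finite} if each component is $\pi_1$-injective with geometrically finite image. Theorem 5.3 extends to nonorientable surfaces through the orientation double cover.

We write $\Lambda(H)$ for the limit set of a Kleinian group $H$, and $\Hull(H)$ for its convex hull. Always $n\ge2$. Constants in $O(\cdot)$ are absolute, or depend only on the constants of this kind in the hypotheses.

A \emph{cusp point} $q$ is the center of a horoball $B_q$ covering one of the chosen cusps. The \emph{chart at $q$} is an upper half space model with $q=\infty$ and $\partial B_q$ at height $1$. It gives a Euclidean metric $|\cdot|_q$ on $\partial\HH^3-q$, and the stabilizer $P_q\subset G$ acts by translations. Suppose that $H\subset G$ is nonelementary and geometrically finite, and that $H\cap P_q=\langle\beta\rangle\ne1$. Let $y$ be the horizontal coordinate perpendicular to $\beta$, and define $u>0$ by $y(P_q)=u\Z$. Let $J(H)$ be the smallest interval containing the compact set $y(\Lambda(H)-q)$. The width of this cusp of $H$ is
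\begin{equation}\label{width}
\operatorname{length}(J(H))/u .
\end{equation}

We use the following standard facts.

(A) A connected orientable $\pi_1$-injective surface in a finite volume manifold is either geometrically finite or lifts, up to homotopy, to a fiber of a finite cover \cite{Bo,Th1,Ca}. A fiber meets every cusp and has no accidental parabolics. Finitely generated subgroups of a geometrically finite group of infinite covolume are geometrically finite \cite{Mo}. A compact hyperbolic manifold will always be given a geometrically finite structure.

(B) If $\Gamma$ is a torsion-free nonelementary Kleinian group of rank $k$, then $\partial\Hull(\Gamma)/\Gamma$ has area at most $4\pi(k-1)$ \cite{Be,Th1,EM}.

(C) Let $H=\pi_1F$, with $F$ connected, orientable and geometrically finite \cite{Mar,Th1,EM}. There are at most $3|\chi(F)|$ classes of maximal parabolic subgroups, each represented by a simple closed curve. The stabilizer of a component $\Omega$ of the domain of discontinuity is the group of an essential subsurface $F'\subset F$, and has limit set $\partial\Omega$. A parabolic element preserving a round disk in $\Omega$ is peripheral in $F'$. The part of $\partial\Hull(H)$ facing $\Omega$, with its path metric, is the universal cover of a complete hyperbolic metric of finite area on the interior of $F'$.

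\section{Area estimates for convex hulls}

Fix $0<\e<1/10$ so small that, in any torsion-free Kleinian group, elements moving a point by at most $2\e$ commute. A point is \emph{thick} for such a group if every nontrivial element moves it by at least $\e$. The thick points of $\HH^3$ form a connected set. Its complement consists of horoballs and tubes, with disjoint closures and abelian stabilizers.

Let $\NN\subset\HH^3$ be the preimage of a maximal $\e$-separated subset of the thick part of $M$. The group $G$ acts freely on $\NN$. A ball of radius $r\ge1$ contains at most $e^{O(r)}$ points of $\NN$.

\begin{lemma}\label{net}
If two noncommuting elements of $G$ move $x$ by at most $r$, then $d(x,\NN)\le r+\e$.
\end{lemma}

\begin{proof}
If $x$ lies in a thin component, one of the two elements, say $a$, does not preserve that component. The segment $[x,ax]$ then contains a thick point.
\end{proof}

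\begin{lemma}\label{mult}
Let $H\subset G$ be geometrically finite of infinite covolume, and let $\Gamma\subset H$ be nonelementary of rank at most $n+1$. For $x\in\NN$, there are $O(n)$ cosets $h\Gamma\subset H$ with $B(x,\e/2)\subset h\Hull(\Gamma)$.
\end{lemma}

\begin{proof}
Put $X=\HH^3/H$. Let $m:X\to\Z$ count preimages under the map $\Hull(\Gamma)/\Gamma\to X$. By (A), $m$ is integrable. By (B) and the divergence theorem, its total variation is $O(n)$.

Suppose there are $k$ such cosets. For $1\le j\le k$, the set $E_j=\{m\ge j\}$ has finite volume and contains the embedded ball of radius $\e/2$ about the image of $x$. Since $X$ contains an embedded half space, some other ball of this radius with thick center has less than half of its volume in $E_j$. The thick part of $X$ is connected, so some such ball has exactly half of its volume in $E_j$. The relative isoperimetric inequality in that ball bounds the perimeter of $E_j$ below by an absolute positive constant. By the coarea formula, the sum of these perimeters is at most the total variation of $m$. Hence $k=O(n)$.
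\end{proof}

For $\Gamma\subset G$ and $r\ge1$, let $E(\Gamma,r)$ be the set of $x\in\NN$ such that
\begin{enumerate}
\item[(a)] two noncommuting elements of $\Gamma$ move $x$ by at most $r$, and
\item[(b)] $B(x,r)\not\subset\Hull(\Gamma)$.
\end{enumerate}
This set depends on $\Gamma$, but not on any surface group containing $\Gamma$. Also $E(g\Gamma g^{-1},r)=gE(\Gamma,r)$ for $g\in G$.

\begin{proposition}\label{places}
If $\Gamma$ has rank at most $n+1$, then $E(\Gamma,r)$ consists of at most $ne^{O(r)}$ orbits of $\Gamma$.
\end{proposition}

\begin{proof}
Let $x\in E(\Gamma,r)$, and let $a,b$ be as in (a). We claim that $\Lambda(\Gamma)$ contains three points at mutual visual distance at least $\eta=e^{-Ar}$, seen from $x$, where $A$ is a large absolute constant.

Otherwise $\Lambda(\Gamma)$ is covered by two visual balls of radius $\eta$. Either it has diameter at most $\sqrt\eta$, or it consists of two clusters at distance at least $\sqrt\eta-4\eta$. In the second case $a$ and $b$ permute the clusters, because they are $e^r$-bilipschitz on the visual sphere. In both cases the nonelementary group $\Gamma'=\langle a^2,b^2\rangle$ has limit set of diameter at most $\sqrt\eta$. Thus $d(x,\Hull(\Gamma'))\ge Ar/2-O(1)$. Projection to a convex set from distance $d$ multiplies lengths by at most $1/\cosh d$. For large $A$, both $a^2$ and $b^2$ therefore move the projection of $x$ by less than $\e$. This contradicts the choice of $\e$, and proves the claim.

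The ideal triangle on these three points contains a totally geodesic disk $D\subset\Hull(\Gamma)$ of radius $1/2$, within $O(r)$ of $x$. By (b), some half space disjoint from $\Hull(\Gamma)$ comes within $r$ of $x$. So there is a point $v$ within $O(r)$ of $x$ that has distance at least $1$ from both $\Hull(\Gamma)$ and the plane of $D$. Seen from $v$, the disk $D$ has solid angle at least $e^{-O(r)}$. Every segment from $v$ to $D$ meets $\partial\Hull(\Gamma)$, and radial projection to the unit tangent sphere at $v$ decreases area outside $B(v,1)$. Hence, for some $R=O(r)$,
\[
\operatorname{Area}\big(\partial\Hull(\Gamma)\cap B(x,R)\big)\ge e^{-O(r)} .
\]
Sum this over orbit representatives $x$. The sum on the left is the integral, over $v'\in\partial\Hull(\Gamma)/\Gamma$, of the number of points of $E(\Gamma,r)$ in $B(v',R)$. By (B) it is at most $ne^{O(r)}$.
\end{proof}

\section{Lipschitz surfaces and the width of a cusp}

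In this section $F$ is connected, orientable and geometrically finite, with $|\chi(F)|\le n$ and with a boundary curve on $T$. Let $S$ be its interior, $p$ the corresponding puncture, and $H=\pi_1S\subset G$. Fix a lift $\tilde p$ of $p$, with stabilizer $\langle\beta\rangle$, and work in the chart at the fixed point of $\beta$. Distinct lifts of punctures correspond to distinct points of $\partial\HH^3$, since their stabilizers do not commute.

A complete hyperbolic metric $\sigma$ of finite area on $S$ is \emph{dominating} if there is an $H$-equivariant $1$-Lipschitz map $f:(\tilde S,\sigma)\to\HH^3$. The pleated surface along any ideal triangulation is an example. The next lemma is a version of the sweepouts of Thurston and Canary \cite{Th1,Ca}, which were applied to cusp geometry by Futer and Schleimer \cite{FS}.

\begin{lemma}\label{path}
If two ideal triangulations differ by a flip, their pleated metrics are joined in Teichm\"uller space by a path of dominating metrics.
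\end{lemma}

\begin{proof}
Use the hyperboloid model, and choose equivariantly a future light cone vector $v_i$ at the fixed point of each lifted puncture. For an ideal arc $e$ with ends $i,j$, put $\lambda_e^2=-\langle v_i,v_j\rangle$. Positive numbers on the edges of a triangulation are coordinates for decorated Teichm\"uller space \cite{Pe}, and the numbers $\lambda_e$ give the pleated metric.

Let the flip replace $e$ by $e'$ in a quadrilateral with successive sides $a,b,c,d$. Ptolemy's inequality gives $\lambda_e\lambda_{e'}\le\Pi:=\lambda_a\lambda_c+\lambda_b\lambda_d$. Increase the coordinate $s$ of $e$ from $\lambda_e$ to $\Pi/\lambda_{e'}$, keeping the others fixed. The coordinate of $e'$ is $\Pi/s\ge\lambda_{e'}$, so this path joins the two pleated metrics.

For a metric on the path, let $v_i'$ be its light cone vectors. Map each lifted edge other than those over $e$ by $x_iv_i'+x_jv_j'\mapsto x_iv_i+x_jv_j$, where $x_i,x_j>0$. For any two vertices of a complementary triangle or quadrilateral we have $-\langle v_i',v_j'\rangle\ge-\langle v_i,v_j\rangle$, with equality along the sides. So the map is $1$-Lipschitz on the boundary of each such polygon. A $1$-Lipschitz map from a subset of $\HH^2$ to $\HH^3$ has a $1$-Lipschitz extension \cite{Va}. Extend over one polygon in each orbit, and then equivariantly.
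\end{proof}

In Lemmas \ref{loops}, \ref{pieces} and \ref{transition}, $\sigma$ is a dominating metric with map $f$. The \emph{unit horocycle} is the horocycle about $\tilde p$ whose image in $S$ has length $1$. Its points are thick.

\begin{lemma}\label{loops}
(1) If $z\in\tilde S$ is thick, two noncommuting elements of $H$ move $z$ by $O(\log n)$. Hence $d(f(z),\NN)=O(\log n)$.

(2) On the unit horocycle, the height of $f$ lies between $1/2$ and $n^{O(1)}$, and $y\circ f$ varies by at most $n^{O(1)}$. Moreover $|\beta|\le n^{O(1)}$ and $u\ge n^{-O(1)}$.
\end{lemma}

\begin{proof}
(1) Suppose the elements moving $z$ by at most $2R+2\e$ lie in an infinite cyclic group $Z$. Then the ball of radius $R+\e$ about $z$ in the annulus $\tilde S/Z$ embeds in $S$. The closed equidistant curve or horocycle through $z$ has length at least $\e$. Pushing a subarc of length $\e$ outward shows that the ball has area at least $\e\sinh R$. Since $S$ has area at most $2\pi n$, we get $R=O(\log n)$. Now apply Lemma \ref{net}.

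(2) The element $\beta$ moves $f(z)$ by at most $1$, so the height is at least $|\beta|/2\ge1/2$. By (1), an element not fixing $\infty$ moves $f(z)$ by $O(\log n)$. It moves the interior of $B_\infty$ off itself, so the height is at most $n^{O(1)}$. This bounds $|\beta|$, and also the variation of the $\beta$-invariant function $y\circ f$. Finally, $u|\beta|$ is at least the area of the cusp torus, which is at least $\sqrt3/2$.
\end{proof}

\begin{lemma}\label{dense}
There is a path $\sigma_t$, $0\le t\le1$, of dominating metrics with maps $f_t$, such that every number in $J(H)$ is within $n^{O(1)}$ of $y(f_t(z))$ for some $t$ and some $z$ on the unit horocycle of $\sigma_t$.
\end{lemma}

\begin{proof}
Write $J(H)=[A_1,A_2]$. We first find a simple ideal arc with a lift joining $\infty$ to a point whose $y$-coordinate is within $n^{O(1)}$ of $A_2$.

Apply (C) to the component $\Omega$ containing $\{y>A_2\}$. We obtain a subsurface $S'$ having $p$ as a puncture, and a dominating metric on $S'$ whose map $f$ parametrizes part of $\partial\Hull(H)$. This part contains the vertical line over a limit point with $y=A_2$. That line is a geodesic of $\tilde S'$ ending at $\tilde p$. So $y(f(z))=A_2$ for some $z$ on the unit horocycle of $S'$.

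Expand the cusp neighborhood of $p$ in $S'$ until it touches itself. This gives a simple essential arc from $p$ to $p$, and by area its part outside the unit cusp neighborhood has length $O(\log n)$. It has a lift from $\tilde p$ to $h\tilde p$ with $d(z,hz)=O(\log n)$. By Lemma \ref{loops}(2) for $S'$, the Euclidean distance from $f(z)$ to $hf(z)$ is at most $n^{O(1)}$. The point $hf(z)$ is within $\log2$ of the horoball $hB_\infty$, which has Euclidean diameter at most $1$. Thus $|y(h\infty)-A_2|\le n^{O(1)}$.

Do the same for $A_1$, and extend the two arcs to two ideal triangulations of $S$. Join these by flips \cite{Ha} and apply Lemma \ref{path}, using the pleated map at each triangulation. Consecutive triangulations share an edge at $\tilde p$, which both pleated maps send to the same vertical line. By Lemma \ref{loops}(2), the values of $y$ on the unit horocycles therefore pass from near $A_1$ to near $A_2$ in steps of size at most $n^{O(1)}$.
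\end{proof}

A \emph{piece} of $(S,\sigma)$ is a component of the complement of a family of closed geodesics of length at most $\e$. Such geodesics are simple and disjoint. A piece is \emph{thick} if it contains no closed geodesic of length less than $\e$. We count thick pieces by means of graphs, as in \cite{Mas,KM}.

\begin{lemma}\label{pieces}
Fix $x\in\HH^3$ and $1\le k\le n$. There is a list of at most $n^{O(k)}$ subgroups of $G$, independent of $F$, $\sigma$ and $f$, with the following property. Let $\tilde Z$ be a lift of a thick piece with $\chi=-k$. If $d(f(z),x)=O(\log n)$ for some thick point $z$ in the closure of $\tilde Z$, then the stabilizer of $\tilde Z$ is on the list.
\end{lemma}

\begin{proof}
Complete the piece to a surface $Z$ with geodesic boundary. Its thick points form a deformation retract, obtained by removing cusps and half collars. Choose a maximal $\e/10$-separated set of thick points containing the image of $z$. By area, it has $O(k)$ points. Joining points at distance at most $3\e/10$ gives a connected graph of bounded valence whose fundamental group maps onto $\pi_1Z$.

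By Lemma \ref{loops}(1), we may assign equivariantly to each lifted vertex a point of $\NN$ within $O(\log n)$ of its image under $f$. Lift a spanning tree starting at $z$, and attach to it one lift of each remaining edge. Since $G$ acts freely on $\NN$, the stabilizer of $\tilde Z$ is determined by the abstract graph, these combinatorial choices, and the points assigned to the $O(k)$ vertices of the resulting tree. There are $n^{O(k)}$ possibilities for the combinatorial data. Each assigned point is within $O(\log n)$ of $x$ or of an earlier one, so it has $n^{O(1)}$ possible positions.
\end{proof}

\begin{lemma}\label{transition}
Let $\tilde Y$ be a lift of a piece $Y$, with stabilizer $\Gamma$. Let $z$ lie on a boundary line $\tilde\delta$ of $\tilde Y$ that covers a geodesic $\delta$ of length exactly $\e$. If $x\in\NN$ and $d(x,f(z))=O(\log n)$, then $x\in E(\Gamma,r)$, where $r$ is a fixed multiple of $\log n$.
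\end{lemma}

\begin{proof}
An embedded collar of $\delta$ in $Y$ of width $R$ has area $\e\sinh R\le2\pi n$. So some other boundary line of $\tilde Y$ passes within $O(\log n)$ of $z$. The primitive translations along these two lines lie in $\Gamma$, do not commute, and have length at most $\e$. This proves (a).

The surface $\tilde S/\Gamma$ contains a funnel bounded by $\delta$. The part of the funnel within distance $R$ of $\delta$ has area $\e\sinh R$. So some point of $S$ has $k\ge\e\sinh R/(2\pi n)$ preimages there. Join this point to the image of $z$ by a path of length at most $R+\e$, and lift the path at each of these preimages. The endpoints of the lifts give $k$ distinct cosets $\Gamma h$ in $H$ with $d(z,hz)\le2R+2\e$.

Choose $R=O(\log n)$ so that $k$ exceeds the bound in Lemma \ref{mult}. For these $h$ we have $d(x,hx)+\e\le r$, with $r=O(\log n)$. If $B(x,r)\subset\Hull(\Gamma)$, then $B(x,\e/2)\subset h^{-1}\Hull(\Gamma)$ for $k$ distinct cosets $h^{-1}\Gamma$. This contradicts Lemma \ref{mult}, and proves (b).
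\end{proof}

\begin{theorem}\label{widththm}
Every peripheral cusp of $F$ on $T$ has width at most $n^{O(n)}$.
\end{theorem}

\begin{proof}
Take the path $\sigma_t$ of Lemma \ref{dense}. Fix a point $o$ at height $1$ with $y(o)=0$, and an element $\mu\in P_\infty$ that increases $y$ by $u$. We must bound the number of integers $j$ with $ju\in J(H)$. By Lemmas \ref{loops} and \ref{dense}, for each such $j$ there are a time $t_0$ and a point $z$ on the unit horocycle with
\begin{equation}\label{start}
d(\mu^{-j}f_{t_0}(z),o)=O(\log n).
\end{equation}
Here $z$ has been adjusted by a power of $\beta$.

We associate to $j$ subsurfaces $Y_0\subset\dots\subset Y_m$ and times $t_0\le\dots\le t_m$, such that $Y_i$ is a piece at time $t_i$. Let $Y_0$ be the piece containing $p$ obtained by cutting along all geodesics shorter than $\e$ at time $t_0$. Given $Y_i$, stop if all of its frontier curves have length less than $\e$ throughout $[t_i,1]$. Otherwise let $t_{i+1}\ge t_i$ be the first time at which a frontier curve $\delta$ has length $\e$. There are two cases.
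\begin{enumerate}
\item[(I)] If $Y_i$ lies on both sides of $\delta$, put $Y_{i+1}=Y_i\cup\delta$.
\item[(II)] Otherwise cut $S$, at time $t_{i+1}$, along the frontier of $Y_i$ and all geodesics shorter than $\e$. Let $Z$ be the thick piece on the other side of $\delta$, and put $Y_{i+1}=Y_i\cup\delta\cup Z$.
\end{enumerate}
The successive curves $\delta$ are disjoint and distinct, so $m\le2n$. Put $k_0=|\chi(Y_0)|$ and $k_i=|\chi(Y_i)|-|\chi(Y_{i-1})|$. Since $\sum k_i\le n$, there are $2^{O(n)}$ possible sequences $(k_0,\dots,k_m)$. Fix one.

Let $H_i\subset H$ stabilize the lift $\tilde Y_i$ adjacent to $\tilde p$, and put $\Gamma_i=\mu^{-j}H_i\mu^j$. We count the possible sequences $(\Gamma_i)$ as $j$ varies. To do so, apply the lemmas above to the group $\mu^{-j}H\mu^j$ and the maps $\mu^{-j}f_t$. By (\ref{start}) and Lemma \ref{pieces}, there are $n^{O(k_0)}$ possibilities for $\Gamma_0$.

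Suppose $\Gamma_i$ is given. At time $t_{i+1}$, choose $z$ on a lift of $\delta$ bounding $\tilde Y_i$. This point is thick, so there is $x\in\NN$ within $O(\log n)$ of its image. By Lemma \ref{transition}, $x\in E(\Gamma_i,r)$. By Proposition \ref{places}, this set has $n^{O(1)}$ orbits under $\Gamma_i$.

In case (I), the lift of $Y_i$ on the other side of $z$ is $h\tilde Y_i$ for some $h$, and $\Gamma_{i+1}=\langle\Gamma_i,h\rangle$. Lemma \ref{transition} at the point $h^{-1}z$ shows that $h^{-1}x\in E(\Gamma_i,r)$ too. Since $G$ acts freely on $\NN$, the $\Gamma_i$-orbits of $x$ and $h^{-1}x$ determine $\Gamma_ih\Gamma_i$. So there are $n^{O(1)}$ possibilities for $\Gamma_{i+1}$.

In case (II), $\Gamma_{i+1}$ is generated by $\Gamma_i$ and the stabilizer of the lift of $Z$ adjacent to $z$. After translating $z$ and $x$ by an element of $\Gamma_i$, we may take $x$ in a fixed set of orbit representatives. Lemma \ref{pieces} then leaves $n^{O(1+k_{i+1})}$ possibilities for $\Gamma_{i+1}$.

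Altogether there are $n^{O(n)}$ possibilities for $\Gamma_m$. On the other hand, the frontier of $Y_m$ is a subset of the at most $2n$ geodesics of $\sigma_1$ shorter than $\e$. So there are at most $2^{2n}$ possibilities for $H_m$. The pair $(H_m,\Gamma_m)$ determines $j$, because the compact interval $J(\Gamma_m)$ equals $J(H_m)-ju$. Hence there are $n^{O(n)}$ values of $j$.
\end{proof}

\section{Nontrivial curves}

The first criterion is a form of Greendlinger's lemma with an absolute constant; compare \cite[Theorem 4.3]{W2} and \cite[Lemma 4.1]{GM}.

\begin{theorem}\label{green}
There is an absolute constant $L$ with the following property. Suppose $t(\gamma_i)\ge10L$ for all $i$. Let $a\in G$ be loxodromic, with fixed points $a^\pm$. If $a$ is trivial in $M(\gamma)$, then there are a cusp point $q$ over some $T_i$ and an integer $k\ne0$ such that $|a^+-a^--k\gamma_i|_q<L$.
\end{theorem}

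\begin{proof}
Truncate the $i$-th cusp at height $t(\gamma_i)/10\ge L$, where $\gamma_i$ has length $10>2\pi$. Attach the negatively curved solid torus of Gromov and Thurston \cite{BH}. The metric on its universal cover depends only on the meridian length. So $M(\gamma)$ has curvature at most $-\kappa$ for an absolute $\kappa>0$. Choose $D\ge1$ so that in any CAT$(-\kappa)$ space, a broken geodesic with segments of length at least $D$ and angles at least $\pi/4$ is a quasigeodesic. Put $b=e^D$, and take $L$ large compared with $b$.

Let $V_i\subset M(\gamma)$ be the solid torus bounded by the horotorus at height $b$. It is locally convex. So each of its lifts to the universal cover of $M(\gamma)$ is convex, and is a universal cover of $V_i$.

Suppose there are no such $q$ and $k$. Mark the cusp points $q$ with $|a^+-a^-|_q\ge L$. In an unmarked horoball the axis of $a$ stays below height $L/2$, where the metric is unchanged. If no point is marked, $a$ is still represented by a closed geodesic and is nontrivial.

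In the chart at a marked point, $|a^+-a^--k\gamma_i|\ge L$ for every integer $k$. The axis crosses height $b$ at two points $x^\pm$, horizontally within $b$ of $a^\pm$, in directions within $\pi/4$ of the vertical. Replace the arc between them by the homotopic geodesic in $V_i$. By convexity, the two new angles are at least $\pi/4$. If the new arc reaches height $L$, its length is at least $\log(L/b)\ge D$. If not, it lies in the slab between heights $b$ and $L$, taken modulo $\gamma_i$. Its length is then at least $\min_kd(x^-+k\gamma_i,x^+)\ge D$.

The remaining arcs of the axis join depth $\log b$ in distinct horoballs, so they have length at least $2D$. Thus $a$ is represented in $M(\gamma)$ by a closed broken geodesic that lifts to an unbounded path. So $a$ is nontrivial.
\end{proof}

The second criterion is a combination theorem of Klein--Maskit type; compare \cite[Theorem 4.1]{W2} and \cite{BC}. We need its information about limit sets, so we include a proof.

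\begin{lemma}\label{chain}
Let $q_0,\dots,q_k$ be cusp points, $k\ge1$, with $q_i\ne q_{i+1}$ and with $|q_{i+1}-q_{i-1}|_{q_i}\ge2$ for $0<i<k$. Then $q_k\ne q_0$ and $|q_k-q_1|_{q_0}\le1$.
\end{lemma}

\begin{proof}
The change between two charts is an inversion followed by a Euclidean isometry. This gives
\[
|\xi-q_1|_{q_0}\,|\xi-q_0|_{q_1}=e^{-d(B_{q_0},B_{q_1})}\le1 .
\]
For $k\ge2$, induction gives $q_k\ne q_1$ and $|q_k-q_2|_{q_1}\le1$. Hence $|q_k-q_0|_{q_1}\ge1$. Now take $\xi=q_k$.
\end{proof}

\begin{theorem}\label{comb}
Let a connected surface $\hat F$ in $M$ be cut into geometrically finite surfaces by disjoint two-sided curves homotopic into $T$. Each lift $e$ of a cutting curve determines a cusp point $q_e$ and two adjacent groups $H_e,H_e'\subset G$. Suppose that, in the chart at $q_e$, the intervals $J(H_e)$ and $J(H_e')$ are always at distance at least $3$. Then
\begin{enumerate}
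\item $\hat F$ is $\pi_1$-injective;
\item each parabolic curve on $\hat F$ can be homotoped off the cutting curves;
\item in the chart at $q_e$, the set $y(\Lambda(\pi_1\hat F)-q_e)$ lies within $1$ of $J(H_e)\cup J(H_e')$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lifts $e$ are the edges of the dual tree. Along a path $e_0,\dots,e_k$ without backtracking, consecutive cusp points are distinct, since they are fixed by noncommuting parabolic elements. The points $q_{e_{i-1}}$ and $q_{e_{i+1}}$ lie in the limit sets of the two groups adjacent to $e_i$. So they are at distance at least $3$ in the chart at $q_{e_i}$, and Lemma \ref{chain} applies. This proves (3), because the orbit of $q_e$ is dense in the limit set.

Let $a\in\pi_1\hat F$ fix no vertex, and let $e_{-1},e_0,e_1$ be consecutive edges of its axis. In the chart at $q_{e_0}$, for all $k\ge1$, the points $a^{\pm k}q_{e_0}$ lie within $1$ of $q_{e_{\pm1}}$ respectively. These two sequences cannot have a common limit. Hence the image of $a$ in $G$ is neither trivial nor parabolic. This proves (1) and (2).
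\end{proof}

\section{Dehn surgery and Freedman tubing}

In the next two lemmas $F$ is as in Theorem 5.3 and $H=\pi_1F$. We work in the chart at a cusp point $q$. The first lemma uses the area argument of \cite{W3}.

\begin{lemma}\label{diam}
If $H\cap P_q=1$, then $q\notin\Lambda(H)$, and $\Lambda(H)$ has diameter at most $4n+4$.
\end{lemma}

\begin{proof}
The point $q$ is not a conical limit point, and it is not fixed by a parabolic element of $H$. By geometric finiteness it is not a limit point.

Suppose the diameter is $d>2$. A highest point of $\Hull(H)$ has height at least $d/2$. Consider the open intrinsic disk of radius $\log(d/2)$ about it in the boundary surface given by (C). It lies in the interior of $B_q$, so it embeds in the quotient by $H$. Thus $2\pi(\cosh\log(d/2)-1)\le2\pi n$, which gives $d\le4n+4$.
\end{proof}

\begin{lemma}\label{two}
If $H\cap P_q\ne1$, then $u\ge n^{-O(1)}$, and each point of $y(\Lambda(H)-q)$ is within $n^{O(n)}u$ of an endpoint of $J(H)$.
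\end{lemma}

\begin{proof}
For a peripheral cusp, use Lemma \ref{loops} and Theorem \ref{widththm}. For an accidental cusp, cut $F$ along the simple closed curve representing it, and along no other curve. Let $H',H''$ be the two groups adjacent to the lift of this curve at $q$. They are geometrically finite by (A), and the cusp is peripheral in each. Hence $u\ge n^{-O(1)}$, and the intervals $J'=J(H')$ and $J''=J(H'')$ have length at most $n^{O(n)}u$.

Write $J(H)=[A_1,A_2]$. By (C), the stabilizer of the component of the domain of discontinuity containing $\{y>A_2\}$ is the group of a subsurface in which our curve is peripheral. So it lies in $H'$ or in $H''$. Its limit set contains a point with $y=A_2$. Thus $A_2\in J'\cup J''$, and likewise $A_1\in J'\cup J''$.

If $J'$ and $J''$ are at distance less than $3$, then $J(H)$ itself has length at most $n^{O(n)}u$. Otherwise one of them contains $A_1$ and the other contains $A_2$, and Theorem \ref{comb}(3) applies.
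\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $F$ be a connected, orientable, geometrically finite surface in $M$ with $|\chi(F)|\le n$, where $n\ge2$, and put $K=n^{Cn}$. Then $F$ is $\pi_1$-injective in $M(\gamma)$ provided that
\begin{enumerate}
\item[(i)] $t(\gamma_i)\ge 4n+C$ for all $i$, and
\item[(ii)] for each cusp $c$ of $F$ on $T_i$, the number $\Delta(\gamma_i,\beta_c)$ is nonzero and has no positive multiple in $[w_c-K,\,w_c+K]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $C\ge10L+5$. A nontrivial normal subgroup of $H$ is nonelementary. So if $F$ compresses, some loxodromic $a\in H$ becomes trivial. Take $q$, $i$ and $k\ne0$ from Theorem \ref{green}. Note that $a^\pm\in\Lambda(H)$.

If $H\cap P_q=1$, Lemma \ref{diam} gives $t(\gamma_i)<4n+4+L$, contrary to (i).

Otherwise $q$ defines a cusp $c$. Put $\Delta=\Delta(\gamma_i,\beta_c)$, so that $\gamma_i$ changes $y$ by $\pm\Delta u$. Then $|k|\Delta$ is within $L/u\le n^{O(1)}$ of $|y(a^+)-y(a^-)|/u$. By Theorem \ref{widththm} and Lemma \ref{two}, the latter number is within $n^{O(n)}$ of $0$ or of $w_c$. For large $C$, it follows that $|k|\Delta$ is within $K$ of $0$ or of $w_c$. The second alternative contradicts (ii). So does the first, because if $1\le\Delta\le K$ then a positive multiple of $\Delta$ lies in $[w_c,w_c+K]$.
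\end{proof}

\begin{corollary}
Let $T$ be a union of boundary tori of a compact orientable hyperbolic 3-manifold $W$. Let $F$ be a connected, incompressible and $\partial$-incompressible surface with $-n\le\chi(F)<0$ and $\partial F\subset\partial W-T$. Then there are a number $K_F$ and a set of $O(n^2)$ slopes on each $T_i$, such that $F$ is $\pi_1$-injective in $W(\gamma)$ whenever each $\gamma_i$ avoids this set and has distance at least $K_F$ from the coannular slopes on $T_i$.
\end{corollary}

\begin{proof}
We may assume that $F$ is orientable. Compressing disks for $\partial W$ meet $F$ only in inessential circles and arcs. So after cutting along such disks, we may assume that $\partial W$ is incompressible. As in \cite{W2}, double $W$ and $F$ along the boundary components of higher genus, obtaining a $\pi_1$-injective surface $F'$ in a manifold $X$. It suffices to show that $F'$ injects when the original copy of $T$ is filled. The folding map $X\to W$ shows that coannular slopes of $F'$ on $T$ are coannular for $F$.

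Homotope $F'$ to meet the JSJ tori of $X$ in a minimal family of curves. By the normal form theorem for graphs of groups, it is enough to check three things in each filled JSJ piece. Its boundary must remain incompressible. The parts of $F'$ in it must remain $\pi_1$-injective. Their essential arcs with ends on the JSJ tori must not become homotopic into the boundary.

In a hyperbolic piece containing some $T_i$, the parts of $F'$ have $-2n\le\chi<0$ and miss a cusp. They are geometrically finite by (A), so Theorem \ref{main} applies. Its condition (i) excludes $O(n^2)$ slopes on each torus. The boundary remains incompressible by the $2\pi$ theorem. An essential arc homotopic into a boundary torus would make two distinct peripheral subgroups of a surface group commute.

Now let $Z$ be a Seifert piece containing $T_i$. Folding sends its fiber to a primitive element of $\pi_1T_i$, and hence sends $\pi_1Z$ into $\pi_1T_i$. It follows that $Z$ contains no other component of $T$, has no singular fiber, and has orientable base. Thus $Z=\Sigma\times S^1$ with $\chi(\Sigma)<0$. Its remaining boundary stays incompressible unless $\gamma_i$ is the fiber slope, which we exclude.

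A part of $F'$ in $Z$ with $\chi<0$ would inject into $\pi_1\Sigma$. It would then be homotopic to a cover of $\Sigma$, and would meet $T_i$. So all parts are annuli, and by minimality they are vertical. If there are any, the fiber slope is coannular. Their spanning arcs project to essential arcs in $\Sigma$. These stay essential in the filled base orbifold once its cone order, which is the distance from $\gamma_i$ to the fiber slope, is large enough.
\end{proof}

We turn to tubings. Consider two tubes in $T_i$ with the same ends, of class $\beta$. Their spanning arcs differ by an element $g\in\pi_1T_i$. Up to homotopy and twisting of the annulus, the second tube is determined by the first and by $g$ modulo $\beta$. Its signed number of turns relative to the first is $y(g)/u$.

\begin{theorem}\label{tubes}
Let $F$ be a geometrically finite surface, possibly disconnected or nonorientable, with $|\chi(F)|\le n$, where $n\ge2$. Fix disjoint pairs of boundary curves to be tubed. To each pair one can assign an interval of length at most $n^{Cn}$, so that a tubing is $\pi_1$-injective if no tube has its number of turns in the assigned interval. If there is only one pair, at most $n^{Cn}$ tubings fail to be $\pi_1$-injective.
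\end{theorem}

\begin{proof}
Cut the tubed surface along the cores of the tubes. By Theorem \ref{widththm}, the intervals $J(H_e)$ and $J(H'_e)$ have length at most $n^{O(n)}u$. For a nonorientable component, use its orientation cover, which has the same limit set. Changing the tube by $g$ conjugates $H'_e$ by $g$, relative to $H_e$, and so translates its interval by $y(g)$. The two intervals are therefore at distance at least $3$ unless $y(g)/u$ lies in a fixed interval of length at most $n^{O(n)}+6/u$. Apply Lemma \ref{loops}(2) and Theorem \ref{comb}(1).

Finally, the number of tubes with a given number of turns is the divisibility of $\beta$ in $\pi_1T_i$. This is at most $|\beta|\le n^{O(1)}$.
\end{proof}

\section{Lower bounds on surgery distance and tubing length}

\begin{theorem}\label{sharp}
There is $c_0>0$ such that for every large $n$ there is a one-cusped hyperbolic manifold $M$ of finite volume containing the following connected, orientable, geometrically finite surfaces, each with $|\chi|\le n$.
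\begin{enumerate}
\item A surface with boundary slope $\beta$ and no accidental cusps, which compresses in $M(\gamma)$ whenever $1\le\Delta(\gamma,\beta)\le n^{c_0n}$.
\item A closed surface for which Theorem \ref{main} fails with $K=n^{c_0n}$, however large a bound is required in (i).
\item A surface with two boundary curves and at least $n^{c_0n}$ tubings that are not $\pi_1$-injective.
\end{enumerate}
\end{theorem}

We shall build a surface that behaves like a virtual fiber for about $k!$ turns around a bundle, but is not one. Its Euler characteristic will be linear in $k$.

Let $\FF_7=\langle e_1,\dots,e_5,s,b\rangle$ be free, and let $\FF_5=\langle e_1,\dots,e_5\rangle$. Let $\alpha_2$ be the automorphism that sends $b$ to $b\,e_5\,se_5s^{-1}$ and fixes the other generators. Let $k\ge8$ be a multiple of $4$, let $\ell$ be a multiple of $k$, and put $N=k!/2$. Permutations act on the right. For a permutation $\pi$ of $\Z$, define its translate $\pi^{[j]}$ by $(v+j\ell)\pi^{[j]}=v\pi+j\ell$.

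\begin{lemma}\label{action}
There are an automorphism $\alpha_1$ of $\FF_5$, extended to fix $s$ and $b$, and an action $\rho$ of $\FF_7$ on $\Z$, with the following properties, where $\alpha=\alpha_2\circ\alpha_1$.
\begin{enumerate}
\item $\rho(\alpha(g))=\rho(g)^{[1]}$ for all $g\in\FF_7$.
\item Elements of $\FF_5$ move points by less than $k$, and $s$ acts by $v\mapsto v-1$.
\item $B=\rho(b)$ preserves $(-\infty,0]$ and $[N\ell,\infty)$, and fixes the points between them.
\item If $0<v<N\ell$ and $j\ge1$, then $B^{[jN]}$ does not fix $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_k$ be the alternating group on $\{0,\dots,k-1\}$, with generators $a_1,a_2$. List its elements as $g_j$, $j\in\Z/N$. Put $d_0=(0\,1)(2\,3)\cdots(k-2\ k-1)$, and $d_j=1$ for $j\ne0$. Define $\rho_j:\FF_5\to A_k$ by
\[
(e_1,\dots,e_5)\mapsto(a_1,a_2,g_j,g_{j-1},d_j).
\]
By the theorem of Maurer and Rhodes \cite{MR}, every map from a finite nonabelian simple group to itself is given by a word with constants. So there are words $\omega,\omega'$ with $\omega(a_1,a_2,g_{j-1})=g_j^{-1}g_{j-2}$ and $\omega'(a_1,a_2,g_{j-1})=d_j^{-1}d_{j-1}$ for all $j$. Let $\alpha_1$ fix $e_1,e_2$ and send
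\[
e_3\mapsto e_4,\qquad e_4\mapsto e_3\,\omega(e_1,e_2,e_4),\qquad e_5\mapsto e_5\,\omega'(e_1,e_2,e_4).
\]
This is an automorphism, and $\rho_j\circ\alpha_1=\rho_{j-1}$. Divide $[j\ell,(j+1)\ell)$ into blocks of $k$ consecutive integers, and let $\FF_5$ act on each block by $\rho_j$. Let $s$ act as in (2). Then (1) holds for $s$ and on $\FF_5$.

Put $c=\rho(e_5se_5s^{-1})$. It is a product of the transpositions $(i\ i+1)$ with $i\equiv0,\dots,\ell-1\pmod{N\ell}$, each used once. It moves points by at most $2$. For (1) we need $B^{[1]}=Bc$. Write $c=c_-c_+$, where the factors are supported in $(-\infty,\ell]$ and $[N\ell,\infty)$ respectively. Define
\[
B_+^{-1}=c_+\,c_+^{[1]}\,c_+^{[2]}\cdots,\qquad
B_-^{-1}=(c_-^{[-1]})^{-1}(c_-^{[-2]})^{-1}\cdots .
\]
The supports of the factors recede at speed $\ell>2$. Hence the partial products and their inverses are eventually constant at each point, and $B_\pm$ are permutations. They are supported in $[N\ell,\infty)$ and $(-\infty,0]$ respectively, and $B_\pm^{[1]}=B_\pm c_\pm$. So $B=B_-B_+$ satisfies (1) and (3).

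Since $c^{[N]}=c$, we have $B^{[jN]}=B\theta^j$, where $\theta=c\,c^{[1]}\cdots c^{[N-1]}$. In this product every transposition $(i\ i+1)$ occurs exactly once. So $\theta$ has no fixed point, and it carries exactly one point to the right across each gap between consecutive integers. Suppose $\theta$ had a finite orbit, with largest element $v$. Some point of this orbit crosses the gap $(v-1,v)$ to the right. The point crossing $(v,v+1)$ to the right is not in the orbit, so it starts below $v$ and also crosses $(v-1,v)$. This is impossible. Thus $\theta$ has no finite orbit, and (4) follows.
\end{proof}

Let $V$ be a ball with seven handles, so that $\pi_1V=\FF_7$. Let $\delta\subset\partial V$ bound a disk in the ball that separates the first five handles from the other two. Obtain $\Sigma_0$ from $\partial V$ by removing a small open disk on the second side, and take the base point on $\partial\Sigma_0$. The seven meridians of the handles cut $\Sigma_0$ into a planar surface with $\chi=-13$. Its lifts to any cover will be called \emph{tiles}.

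Let $\hat\Sigma$ be the regular $\FF_7$-cover of $\Sigma_0$, with base tile $P$. A homeomorphism $\varphi$ of $V$ fixing the removed disk pointwise has a lift $\hat\varphi$ to $\hat\Sigma$ fixing the base point.

\begin{lemma}\label{mono}
There is a finite set $E\subset\FF_7$ with the following property. For every automorphism $\alpha_1$ of $\FF_5$, the automorphism $\alpha_2\circ\alpha_1$ is induced by such a homeomorphism $\varphi$ that is pseudo-Anosov on $\Sigma_0$, and for which $\hat\varphi(P)$ meets only tiles $gP$ with $g\in\FF_5E$.
\end{lemma}

\begin{proof}
Sliding, flipping and permuting handles realizes every automorphism. Let $\psi_0$ realize $\alpha_2$. Some pseudo-Anosov map of $\partial V$ extends over $V$ \cite{FL}, so there are two disk-bounding curves that fill $\partial V$. Twists of opposite signs about them have pseudo-Anosov product \cite{Th2}, and they act trivially on $\pi_1V$. Composing $\psi_0$ with a high power of this product, we obtain $\psi$ realizing $\alpha_2$ such that $\delta$ and $\psi(\delta)$ fill $\partial V$. Let $E$ be the set of $g$ for which $gP$ meets $\hat\psi(P)$.

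Realize $\alpha_1$ by a map $\varphi_1$ supported on the first side of $\delta$. Fathi \cite[Theorem 5.4]{Fa} proved that if the orbit of a curve under a mapping class fills a closed surface, then composing with all but finitely many powers of the twist about that curve gives a pseudo-Anosov class. Since $\psi\varphi_1(\delta)=\psi(\delta)$, we may absorb such a twist into $\varphi_1$ and assume that $\varphi=\psi\varphi_1$ is pseudo-Anosov on $\partial V$. It then has no periodic essential nonperipheral simple curve on $\Sigma_0$, so it is pseudo-Anosov there too.

Finally, $\hat\varphi_1(P)\subset\FF_5P$, and $\hat\psi$ commutes with $\FF_5$. Thus $\hat\varphi(P)\subset\FF_5\hat\psi(P)$.
\end{proof}

Let $R$ be the greatest word length in $E$. This is an absolute constant. Take $\ell=4(R+2)k$, and apply Lemmas \ref{action} and \ref{mono}. The interior $M$ of the mapping torus of $\varphi|\Sigma_0$ is hyperbolic \cite{Th3}. Its cusp group is generated by $\beta=\partial\Sigma_0$ and the vertical loop $\mu$ through the base point. Let $b_0\in\pi_1\Sigma_0$ be a loop representing $b$ that crosses the meridian of $b$ once and misses the other six. It does not lie in the cusp group. Put $N'=N/2-3$.

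\begin{proposition}\label{example}
There is a connected, orientable, geometrically finite surface $F$ in $M$ with no accidental cusps, with $\ell$ boundary curves of class $\beta$, and with $|\chi(F)|\le26\ell$, such that $H=\pi_1F$ contains $\beta$ and
\begin{equation}\label{conj}
\mu^jb_0\mu^{-j}\in H\qquad\text{for }|j|\le N'.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Sigma$ be the cover of $\Sigma_0$ defined by $\rho$. It is the quotient of $\Z\times\hat\Sigma$ by $(v\rho(g),x)\sim(v,gx)$. It has tiles $P_v$, $v\in\Z$, and each tile contains one boundary circle $\partial_v$. By Lemma \ref{action}(1), the formula $\tilde\varphi(v,x)=(v+\ell,\hat\varphi(x))$ defines a lift of $\varphi$ to $\Sigma$. It sends $\partial_v$ to $\partial_{v+\ell}$. Its mapping torus covers that of $\varphi$, so $\pi_1M$ acts on $\Z$. In this action $\mu$ adds $\ell$, $\beta$ acts trivially, and $b_0$ acts as $B$.

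Let $\Sigma[v]$ be the union of the tiles of index at least $v$, and suppose $\ell\le v\le(N-3)\ell$. By Lemma \ref{action}(2) and (3), the frontier of $\Sigma[v]$ lies in tiles with index in $[v,v+k)$. Generators move points of $(0,N\ell)$ by at most $k$. So by Lemma \ref{mono}, the image of this frontier meets only tiles with index within $(R+2)k=\ell/4$ of $v+\ell$. Every other tile lies entirely inside or entirely outside $\tilde\varphi(\Sigma[v])$, as its boundary circle does. Therefore
\begin{equation}\label{nest}
\Sigma[v+2\ell]\subset\tilde\varphi(\Sigma[v]),\qquad
\tilde\varphi(\Sigma[v])\cap P_{v'}=\emptyset\quad\text{for }v'<v+\ell/2 .
\end{equation}

In particular $\tilde\varphi$ maps $\Sigma[\ell]$ into its interior. Let $Q$ be the closure of $\Sigma[\ell]-\tilde\varphi(\Sigma[\ell])$, and let $U=\bigcup_{j\in\Z}\tilde\varphi^j(Q)$. This is an open subsurface containing every $\partial_v$. The map $\tilde\varphi$ acts freely and properly on $U$, with fundamental domain $Q$. Iterating (\ref{nest}) shows that $U$ contains the tiles $P_v$ with $\ell\le v\le(N-3)\ell$. Their union is connected, because of $s$. It contains $Q$ and meets its own image, so $U$ is connected. Moreover $U$ is $\pi_1$-injective in $\Sigma$, since it is an increasing union of compact subsurfaces bounded by essential curves.

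Put $F=U/\langle\tilde\varphi\rangle$. The mapping torus of $\tilde\varphi|U$ is $F\times\mathbb R$, so $F$ maps $\pi_1$-injectively to $M$. (Thus $F$ is $Q$ closed up by annuli along the suspension flow, in the manner of \cite{CLR}.) It has $\ell$ boundary curves. The surface $Q$ has essential boundary and lies in a union of $2\ell$ tiles, so $|\chi(F)|=|\chi(Q)|\le26\ell$.

Take the base point on $\partial_{v_0}$, where $v_0=N\ell/2$. Then $H$ fixes $v_0$ and contains $\beta$. For $|j|\le N'$, the lift of $b_0$ at $v_0+j\ell$ is a closed loop in $P_{v_0+j\ell}\subset U$. This proves (\ref{conj}).

If $F$ lifted to a fiber of a finite cover, then $\mu^{jN}$ would normalize $H$ for some $j\ge1$. The element $\mu^{-jN}b_0\mu^{jN}$ acts as $B^{[jN]}$, and it would fix $v_0$. This contradicts Lemma \ref{action}(4). So $F$ is geometrically finite by (A).

A parabolic element of $H$ is conjugate to some $\mu^i\beta^j$. It has a fixed point in $\Z$, so $i=0$. It is therefore a loop in $U$ that is homotopic in $\Sigma$ to a multiple of some $\partial_v$. The loop and $\partial_v$ lie in a compact subsurface of $U$ whose frontier consists of essential nonperipheral curves of $\Sigma$. So the homotopy can be taken in $U$, and the element is peripheral in $F$.
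\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $k$ as large as possible subject to $52\ell\le n$. Then $k$ is comparable to $n$. So for some absolute $c_0>0$ and all large $n$ we have $N'\ge2\ell\,n^{c_0n}$. Take $F$ from Proposition \ref{example}. Write $\gamma=\mu^\Delta\beta^i$, where $\Delta=\Delta(\gamma,\beta)$. In $M(\gamma)$ we have $\mu^\Delta=\beta^{-i}$.

(1) Let $1\le\Delta\le N'$. The elements $\mu^\Delta b_0\mu^{-\Delta}$ and $\beta^{-i}b_0\beta^i$ lie in $H$, and they become equal in $M(\gamma)$. They are distinct in $H$, since $b_0$ does not commute with $\gamma$.

(2) Join corresponding boundary curves of two copies of $F$ by $\ell$ tubes, each obtained from the constant tube by $\mu^w$. For large $w$, Theorem \ref{comb} shows that the closed surface $\hat F$ so obtained is $\pi_1$-injective. It is geometrically finite by (A). The same theorem shows that its cusps are the $\ell$ tubes, and that $|w_c-w|$ is bounded independently of $w$.

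The group $\pi_1\hat F$ contains $H*_{\langle\beta\rangle}\mu^wH\mu^{-w}$, so $\mu^wb_0\mu^{-w}\notin H$. Suppose $j=w-\Delta$ satisfies $|j|\le N'$. In $M(\gamma)$ this element becomes equal to $\beta^{-i}\mu^jb_0\mu^{-j}\beta^i$, which lies in $H$. Thus $\hat F$ compresses for all slopes at each of $2N'+1$ distances $\Delta$, and each distance is attained by arbitrarily long slopes.

Put $K=n^{c_0n}$. For large $w$, all these distances satisfy $2\Delta>w_c+K$. So at most $\ell(2K+1)<2N'+1$ of them violate condition (ii).

(3) Omit one tube from $\hat F$. The resulting surface is connected and has two boundary curves. It is $\pi_1$-injective by Theorem \ref{comb}. It has accidental parabolics, so it is geometrically finite. Close it up by the tube $\mu^j$, where $|j|\le N'$. By (\ref{conj}), the loop $b_0$ in the second copy of $F$ then has the same image as a loop in the first copy. So these $2N'+1$ tubings are not $\pi_1$-injective.
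\end{proof}

Our upper and lower bounds leave one natural question open.

\begin{problem}
Let $K(n)$ be the infimum of the constants $K$ for which Theorem \ref{main} holds. Does $\log K(n)/(n\log n)$ converge, and if so, what is its limit?
\end{problem}

\end{document}
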